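\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OMv}{\mathsf{OMv}}

\begin{document}

\title{Dynamic Matching, Vertex Cover, and \\ Online Matrix-Vector Multiplication: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu [FOCS 2024] characterized when near-optimal vertex covers and matchings of a fully dynamic bipartite graph can be maintained in amortized time $n^{1-c}\eps^{-C}$. For $(1+\eps)$-approximate vertex cover, this is possible exactly when the online matrix-vector ($\OMv$) conjecture fails. For $(1-\eps)$-approximate matching, it is possible exactly when a dynamic approximate version of $\OMv$ admits a polynomial speedup.

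We give short, self-contained proofs of both equivalences. One integral auction produces the matching and the vertex cover together, so we need no multiplicative weights, rounding, random contractions, or isolation of witnesses. The argument also recovers Liu's online algorithms for both problems, with amortized update time $\eps^{-4} n/2^{\Omega(\sqrt{\log n})}$.
\end{abstract}

\section{Introduction}

Consider a bipartite graph $G = (L \cup R, E)$ with $|L| = |R| = n$ whose edges are inserted and deleted one at a time. We want to maintain, explicitly, a $(1-\eps)$-approximate maximum matching or a $(1+\eps)$-approximate minimum vertex cover. Periodic recomputation achieves update time $O(\eps^{-2}n)$ \cite{GP13}, and it is natural to ask for $n^{1-c}\eps^{-C}$ with absolute constants $c, C > 0$. Liu \cite{Liu24} proved that, for each of the two problems, this is equivalent to a question about Boolean matrix-vector products. He deduced algorithms that beat linear time by a factor of $2^{\Omega(\sqrt{\log n})}$.

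This paper gives a simpler proof of these results, namely Theorems 1--4 of \cite{Liu24}. For the equivalences, the only outside facts we use are K\H{o}nig's theorem and the Chernoff bound. We do not treat the separate offline algorithms of \cite{Liu24}.

\subsection{Equivalences with matrix-vector problems}

All matrix-vector products below are Boolean. We first recall the problem and conjecture of \cite{HKNS15}.

\begin{definition}[$\OMv$]
The input is a matrix $\mathbf{M} \in \{0,1\}^{n \times n}$ followed by $n$ vectors in $\{0,1\}^n$. For each vector $v$, the product $\mathbf{M}v$ has to be reported before the next vector is revealed.
\end{definition}

\begin{conj}
\label{conj:omv}
For no $\delta > 0$ can a randomized algorithm solve $\OMv$ with high probability in total time $O(n^{3-\delta})$, preprocessing included.
\end{conj}

The first equivalence concerns vertex cover.

\begin{theorem}[{\cite[Theorem 1]{Liu24}}]
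\label{thm:cover}
Conjecture \ref{conj:omv} is false if and only if, for some constants $c, C > 0$, a randomized algorithm maintains a $(1+\eps)$-approximate vertex cover in amortized time $O(n^{1-c}\eps^{-C})$.
\end{theorem}

The algorithm we construct works against adaptive adversaries, while an algorithm for oblivious adversaries already refutes the conjecture. Both of our reductions also turn deterministic algorithms into deterministic ones. For matching, the corresponding problem allows updates and errors.

\begin{definition}[Dynamic approximate $\OMv$ \cite{Liu24}]
A data structure for dynamic $(1-\gamma)$-approximate $\OMv$ stores a matrix $\mathbf{M} \in \{0,1\}^{n \times n}$ that starts at zero. An \emph{update} sets one entry. A \emph{query} $v \in \{0,1\}^n$ is answered by a vector that differs from $\mathbf{M}v$ in at most $\gamma n$ coordinates.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{Liu24}}]
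\label{thm:matching}
For randomized algorithms against adaptive adversaries, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\delta > 0$, dynamic $(1-n^{-\delta})$-approximate $\OMv$ can be solved with amortized update time $O(n^{1-\delta})$ and amortized query time $O(n^{2-\delta})$.
\item[(ii)] For some $c, C > 0$, a $(1-\eps)$-approximate matching can be maintained in amortized time $O(n^{1-c}\eps^{-C})$.
\end{enumerate}
\end{theorem}

\subsection{Online algorithms for matching and vertex cover}

As in \cite{Liu24}, running the reduction with the $\OMv$ algorithm of Larsen and Williams \cite{LW17} gives an unconditional bound. Here one algorithm handles both problems, and the factor stated as $\eps^{-O(1)}$ in \cite[Theorems 3 and 4]{Liu24} is $\eps^{-4}$.

\begin{theorem}
\label{thm:online}
A randomized algorithm maintains both a $(1-\eps)$-approximate matching and a $(1+\eps)$-approximate vertex cover, against adaptive adversaries, in amortized time $O(\eps^{-4} n/2^{\Omega(\sqrt{\log n})})$.
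\end{theorem}

\subsection{Previous work}

\paragraph{The original proof and its extensions.}
Liu runs two multiplicative weights procedures and rounds their fractional solutions. The one for matching calls for near-maximal matchings in induced subgraphs, and the one for vertex cover calls for degree estimates. Both obtain edges from matrix-vector products by isolating them through subsampling and decoding their endpoints bit by bit. Small optima are handled by a random contraction lemma for matching, and by \cite{GP13} together with a dynamic constant-factor approximation for vertex cover.

Mitrovi\'c and Sheu \cite{MS25} extend the matching results to general graphs, using Liu's implementation of induced subgraph queries. Bernstein and Chen \cite{BC26} and Chen \cite{Chen26} reduce weighted matching in general graphs to the unweighted bipartite problem studied here. We know of no earlier simplification of the bipartite equivalences.

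\paragraph{Auctions.}
Algorithm \ref{algo:auction} is a variant of the auction of Assadi, Liu, and Tarjan \cite{ALT21}, which builds on \cite{DGS86} and computes a near-maximum matching from $O(\eps^{-2})$ maximal matchings. We treat one price at a time, so that every query is an induced subgraph, and we let the answers be imperfect. Reading a vertex cover off a sparsely populated level is the classical cut argument for Hopcroft--Karp and push-relabel algorithms.

\paragraph{Other borrowed ideas.}
Lazy rebuilding, on a small subgraph when the optimum is small, is due to Gupta and Peng \cite{GP13}. The subgraph we use is Solomon's bounded-degree sparsifier \cite{Sol18}. Cutting a matrix into tiles, and charging each nonempty tile to an output that it produces, comes from \cite{VW18,HKNS15}; Liu also uses tiles to support updates. Finally, the sampling step in Lemma \ref{lem:approx} and the pendant edges in Lemma \ref{lem:pendant} are from \cite{Liu24}. We prove everything that we need about these tools.

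\subsection{Preliminaries}

\paragraph{Graphs.}
For $A \subseteq L$ and $B \subseteq R$, we write $G[A,B]$ for the subgraph induced by $A \cup B$, and $N(B)$ for the set of vertices with a neighbor in $B$. We identify $G$ with its $L \times R$ adjacency matrix, so multiplying by the indicator vector of $B$ means computing $N(B)$. The maximum matching size is $\mu(G)$, or just $\mu$. By K\H{o}nig's theorem it equals the minimum vertex cover size.

\paragraph{Model.}
Dynamic graphs start empty and memory starts zeroed. We always store the adjacency matrix. Operation sequences have polynomial length, and ``with high probability'' means with failure probability an arbitrarily small inverse polynomial in $n$. We may assume $1/(2n) \le \eps \le 1$, because at $\eps = 1/(2n)$ the solutions are already optimal. The notation $\tO(\cdot)$ suppresses factors of $\log n$.

\subsection{Overview of the proofs}

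\paragraph{From matrix-vector products to graphs.}
Given maximal matchings in $O(\eps^{-3})$ induced subgraphs, the auction returns a matching and a vertex cover of nearly equal size, so each certifies the other. If the answers overlook a few vertices, then adding those vertices to the cover repairs it. The algorithm does not know which vertices they are, but the existence of the repaired cover still certifies the matching. This is why approximate products suffice for matching, and why one analysis serves both theorems (Section \ref{sec:framework}).

To find the maximal matchings, we use products only to decide which small pieces of the matrix are worth reading, and then we read those pieces in full (Lemmas \ref{lem:approx} and \ref{lem:exact}).

\paragraph{From graphs to matrix-vector products.}
To compute $N(B)$, we keep the set $A$ of vertices of $L$ not yet known to lie in $N(B)$. A matching algorithm lets us shrink $A$ until $G[A,B]$ has no large matching. Random probing then finds almost all of the rest, because its successes form a matching and so must be few. A vertex cover algorithm lets us list all edges in a tile, at a cost that we charge mostly to the vertices leaving $A$.

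\section{Dynamic Bipartite Matching}

\subsection{Auction framework}
\label{sec:framework}

We reduce both dynamic problems to the following oracle.

\begin{definition}
A matching $F$ in $G[A,B]$ \emph{misses} $a \in A$ if $a$ and one of its neighbors in $B$ are both unmatched in $F$. An \emph{$\eta$-oracle} answers a query $(A,B)$ with a matching in $G[A,B]$ that misses at most $\eta$ vertices.
\end{definition}

Thus a $0$-oracle returns maximal matchings. In Algorithm \ref{algo:auction}, vertices of $L$ bid for their cheapest neighbor, and a vertex of $R$ becomes more expensive whenever it is sold.

\begin{algorithm}[ht]
\caption{Auction with integer parameter $K \ge 1$}
\label{algo:auction}
\DontPrintSemicolon
$M \gets \emptyset$, $A_1 \gets L$, and $p(r) \gets 0$ for all $r \in R$.\;
\For{round $t = 1, \dots, K^2$}{
  $A \gets A_t$ and $A_{t+1} \gets \emptyset$.\;
  \For{step $j = 0, \dots, K-1$}{
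    Let $F$ be the oracle's answer to $(A, \{r \in R : p(r) = j\})$.\;
    \For{$(a,r) \in F$}{
      If $M$ has an edge $(a',r)$, \emph{evict} $a'$: delete this edge and add $a'$ to $A_{t+1}$.\;
      Add $(a,r)$ to $M$, remove $a$ from $A$, and set $p(r) \gets j+1$.\;
    }
  }
  \emph{Retire} the vertices left in $A$. \tcp*[f]{They never bid again.}\;
}
Choose $h \in \{1,\dots,K\}$ minimizing $|\{r \in R : p(r) = h\}|$.\;
$S \gets A_{K^2+1} \cup \{r \in R : p(r) \ge h\} \cup \{a : (a,r) \in M,\ p(r) \le h\}$.\;
\Return $(M,S)$.\;
\end{algorithm}

\begin{lemma}
\label{lem:auction}
Algorithm \ref{algo:auction} makes $K^3$ queries and returns a matching $M$ and a set $S$ with $|S| \le (1+2/K)|M|$. If $Z$ is the set of vertices missed by at least one answer, then $S \cup Z$ is a vertex cover.
\end{lemma}

\begin{proof}
Vertices of $A$ are always unmatched, so $M$ stays a matching. A vertex of $R$ is matched exactly when its price is positive. At the end, every vertex of $L$ is matched, retired, or in $A_{K^2+1}$.

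We first bound $|S|$. Each vertex of $A_t$ causes at most one eviction in round $t$, so $|A_{t+1}| \le |A_t|$. Each eviction comes with a price increase, and the final prices sum to at most $K|M|$. Hence
\[ K^2 |A_{K^2+1}| \le \sum_{t=1}^{K^2} |A_{t+1}| \le K|M|, \]
that is, $|A_{K^2+1}| \le |M|/K$. The rest of $S$ consists of one endpoint of each edge $(a,r) \in M$, plus the second endpoint when $p(r) = h$. By the choice of $h$, the latter happens at most $|M|/K$ times.

For the covering property, we claim that if $a \notin Z$ is still in $A$ after the first $j$ steps of a round, then all its neighbors have price at least $j$ from then on. This is trivial for $j = 0$. If $a$ also stays in $A$ through the next step, then it is neither matched nor missed by $F$. So $F$ matches all its neighbors of price $j$, and their prices rise to $j+1$. Prices never fall, which proves the claim.

Now take an edge $(a,r)$ with $a \notin S \cup Z$. If $a$ is retired, the claim gives $p(r) \ge K \ge h$. Otherwise $a$ is matched to a vertex of price at least $h+1$. It won that vertex in a step $j \ge h$, so the claim again gives $p(r) \ge h$. In both cases $r \in S$.
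\end{proof}

When $\mu$ is small we must recompute often, and the oracle is too expensive. We then work in a sparse subgraph instead. Let each vertex store its edges in an array, appending on an insertion and moving the last entry into the gap on a deletion. For an integer $d \ge 1$, let $H$ consist of the edges that are among the first $d$ entries at \emph{both} endpoints. Let $X$ be the set of vertices of degree more than $d$ in $G$. An update changes $O(1)$ array entries. So, by recording the positions of every edge, we maintain the edge list of $H$ and the number $|X|$ in $O(1)$ time.

\begin{lemma}
\label{lem:sparse}
The graph $H$ has at most $d\mu(G)$ edges. Let $S$ be a vertex cover of $H$ with $|S| \le 2\mu(G)$. If $|S| + |X| < d$, then $S$ is a vertex cover of $G$. Otherwise $\mu(G) \ge d/3$.
\end{lemma}

\begin{proof}
The edge bound holds because $H$ has maximum degree at most $d$ and a vertex cover of size $\mu(G)$.

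Suppose $|S| + |X| < d$, and let $x \in X$. One of the first $d$ edges of $x$ leads to some $y \notin S \cup X$. As $y$ has degree at most $d$, this edge is in $H$, which forces $x \in S$. So $X \subseteq S$, and every edge outside $H$ has an endpoint in $X$.

Finally, a vertex cover of $G$ that omits a vertex of $X$ has more than $d$ vertices. So if $\mu(G) < d/3$, then a minimum vertex cover contains $X$, and $|S| + |X| \le 3\mu(G) < d$.
\end{proof}

Combining the two lemmas with lazy rebuilding gives the general reduction.

\begin{lemma}
\label{lem:framework}
Suppose an $\eta$-oracle for a dynamic graph $G$ can be maintained against adaptive adversaries with amortized update time $U$ and amortized query time $Q \ge n$. Then a $(1-\eps)$-approximate matching can be maintained against adaptive adversaries in amortized time
\[ O\big(U + \eps^{-4}\sqrt{Q} + \eps^{-8}\eta\big). \]
If $\eta = 0$, the same algorithm maintains a $(1+\eps)$-approximate vertex cover. The reduction is deterministic.
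\end{lemma}

\begin{proof}
Set $K = \lceil 7/\eps \rceil$ and $d = \lceil \sqrt{Q} + 3K^4\eta \rceil$. We pass all updates to the oracle and maintain $H$ and $|X|$. A \emph{rebuild} first runs the auction on the non-isolated vertices of $H$, answering each query with a greedy maximal matching. This takes time $O(K^3(d\mu+1))$ and gives a pair $(M,S)$ in which $S$ covers $H$ and $|S| \le 2\mu$. We apply Lemma \ref{lem:sparse}.
\begin{itemize}
\item If $|S| + |X| < d$, then $S$ covers $G$. We keep $(M,S)$, and $Z = \emptyset$.
\item Otherwise $\mu \ge d/3$. We replace $(M,S)$ by the result of the auction on $G$ with the $\eta$-oracle. This costs $O(K^3Q) = O(K^3d^2) = O(K^3d\mu)$, and $|Z| \le K^3\eta \le d/(3K) \le \mu/K$.
\end{itemize}
Let $m = |M|$. In both cases Lemma \ref{lem:auction} gives $\mu \le |S \cup Z| \le (1+2/K)m + \mu/K$. Hence $\mu \le 2m$ and $|S \cup Z| \le (1+4/K)m$.

During the next $\lfloor m/K \rfloor$ updates, we remove deleted edges from $M$ and add one endpoint of each inserted edge to $S$. Then $S \cup Z$ remains a vertex cover, and throughout this period
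\[ (1-1/K)m \le |M| \le \mu(G) \le |S \cup Z| \le (1+5/K)m. \]
Since $(K+5)/(K-1) \le 1+\eps$, both $M$ and $S \cup Z$ have the required quality. The set $Z$ appears only in the analysis, and it is empty if $\eta = 0$.

We rebuild after the following update. (Initially $M = S = Z = \emptyset$ and $m = 0$.) By then $\ell = \lfloor m/K \rfloor + 1$ updates have passed, so $\mu \le 2m + \ell = O(K\ell)$. The rebuild therefore costs $O(K^4d)$ per elapsed update, which gives the stated bound.
\end{proof}

\subsection{Equivalence with dynamic approximate \texorpdfstring{$\OMv$}{OMv}}

\subsubsection{Matching from approximate products}

By Lemma \ref{lem:framework}, it is enough to build an oracle.

\begin{lemma}
\label{lem:approx}
Suppose that statement (i) of Theorem \ref{thm:matching} holds with $\delta \le 1$. Then there is an $O(n^{1-\delta/3})$-oracle with $U = O(n^{1-\delta})$ and $Q = \tO(n^{2-\delta/3})$, which succeeds with high probability against adaptive adversaries.
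\end{lemma}

\begin{proof}
Store $G$ in the approximate $\OMv$ data structure, and let $D = \lceil n^{\delta/3} \rceil$. We answer a query $(A,B)$ in two stages, removing vertices from $A$ and $B$ as they are matched.

First, each $a \in A$ in turn samples $O((n/D)\log n)$ uniform vertices of $R$, and is matched to a sampled neighbor in $B$ if there is one. If $a$ has at least $D$ neighbors in $B$ at its turn, this succeeds with high probability. The coins are fresh, so this holds for adaptive queries too. As $B$ only shrinks, every remaining $a \in A$ now has fewer than $D$ neighbors in $B$.

Second, split $B$ arbitrarily into $D^2$ parts $B_i$ of size $O(n/D^2)$, and ask the data structure for each $N(B_i)$. Whenever it reports that a vertex $a \in A$ lies in $N(B_i)$, read all entries in $\{a\} \times B_i$. Extend the matching greedily with the edges seen.

The $D^2$ answers contain at most $D^2n^{1-\delta} = O(n^{1-\delta/3})$ errors in total. If no error involves $a \in A$, then we see all edges from $a$ to $B$, so $a$ is not missed. This bounds the number of missed vertices. There are at most $Dn$ true reports and $O(n)$ false ones, each costing $O(n/D^2)$. So the total time is $\tO(n^2/D + D^2n^{2-\delta}) = \tO(n^{2-\delta/3})$.
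\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii) in Theorem \ref{thm:matching}]
Decreasing $\delta$ only weakens (i), so assume $\delta \le 1$. Lemmas \ref{lem:framework} and \ref{lem:approx} give amortized time $\tO(\eps^{-8}n^{1-\delta/6})$.
\end{proof}

\subsubsection{Approximate products from matching}

Both converse reductions use a dynamic algorithm to solve its problem on induced subgraphs. We do this with Liu's pendant edges, and fix the parameters once for both uses.

\begin{lemma}
\label{lem:pendant}
Suppose a $(1-\eps)$-approximate matching can be maintained in amortized time $O(n^{1-c}\eps^{-C})$, where without loss of generality $c \le 1$. Let $\alpha = c/(2C+3) < 1/3$ and $k = \lceil n^\alpha \rceil$. Then, with amortized time $O(n/k^3)$ per update to $G$ and $O(n^2/k^3)$ per call, we can return for any given $A, B$ a matching of $G[A,B]$ whose size is within $2n/k^2$ of $\mu(G[A,B])$. The same statement holds for $(1+\eps)$-approximate vertex covers, with a vertex cover of $G[A,B]$ returned.
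\end{lemma}

\begin{proof}
Give every vertex $v$ a new isolated partner $v'$ on the opposite side, and run the dynamic algorithm on this graph with $\eps = k^{-2}$. Its update time is $O(n^{1-c}k^{2C}) = O(n/k^3)$. Given $A, B$, let $W = (L \cup R) \setminus (A \cup B)$. Insert the edges $vv'$ for $v \in W$ to obtain a graph $G^+$, restrict the maintained solution to $G[A,B]$, and delete these edges again. This takes $O(n)$ updates.

The new edges form a matching disjoint from $A \cup B$, and every edge outside $G[A,B]$ meets $W$. Thus $\mu(G^+) = |W| + \mu(G[A,B]) \le 2n$. For the same reasons, the restriction removes at most $|W|$ edges from a matching and at least $|W|$ vertices from a vertex cover. So the additive error is at most $\eps\mu(G^+) \le 2n/k^2$.
\end{proof}

\begin{proof}[Proof of (ii) $\Rightarrow$ (i) in Theorem \ref{thm:matching}]
Keep the matrix as a graph $G$ in the data structure of Lemma \ref{lem:pendant}. To approximate $N(B)$, start with $A = L$, perform the following two stages, and output $L \setminus A$.
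\begin{enumerate}
\item Request a matching of $G[A,B]$. If it has at least $n/k^2$ edges, remove their left endpoints from $A$ and repeat.
\item Perform $\lceil 6n/k \rceil$ trials. In each one, pick $a \in L$ uniformly. If $a \in A$ and $a$ has a neighbor $r \in B$, the trial \emph{succeeds}: choose one such $r$ and remove all of $N(\{r\})$ from $A$.
\end{enumerate}
The first stage makes at most $k^2+1$ calls, and a trial takes $O(n)$ time. So the query time is $O(n^2/k)$.

Only vertices of $N(B)$ leave $A$, so the error is the final value of $|A \cap N(B)|$. After the first stage, $\mu(G[A,B]) \le 3n/k^2$. The pairs $(a,r)$ from successful trials form a matching in this graph, because a success removes $a$ from $A$ and leaves $r$ with no neighbor in $A$. Hence at most $3n/k^2$ trials succeed.

Call a trial \emph{good} if it succeeds or if $|A \cap N(B)| \le n/k$ when it starts. Conditioned on the past, each trial is good with probability at least $1/k$. By the Chernoff bound, more than $3n/k^2$ trials are good, except with probability $\exp(-\Omega(n/k^2)) \le \exp(-\Omega(n^{1/3}))$. In that case some good trial did not succeed, so the error is at most $n/k \le n^{1-\alpha}$. This proves (i) with $\delta = \alpha$.
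\end{proof}

\section{Dynamic Vertex Cover}

\subsection{Vertex cover from \texorpdfstring{$\OMv$}{OMv}}

To obtain a vertex cover from Lemma \ref{lem:framework}, we need an oracle that misses nothing. We build it directly from a static $\OMv$ algorithm.

\begin{lemma}
\label{lem:exact}
Let $b = \lceil n^{1/4} \rceil$. Suppose $\OMv$ on $b \times b$ matrices can be solved with probability at least $2/3$ in total time $O(b^3/f)$, where $1 \le f \le b$. Then there is a $0$-oracle with $U = \tO(n^{3/4})$ and $Q = \tO(n^2/f)$, which succeeds with high probability against adaptive adversaries.
\end{lemma}

\begin{proof}
Pad the adjacency matrix with zeros and cut it into $O(n^2/b^2)$ tiles $L_i \times R_j$ of size $b \times b$. Tiles that have never been updated are empty, and we ignore them. Every other tile has its own \emph{instance} of the $\OMv$ algorithm, consisting of $O(\log n)$ independent copies that answer by majority vote. A copy that exceeds its time bound is stopped. We restart an instance whenever its tile is updated, and whenever it has computed $b$ products.

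To answer $(A,B)$, visit the tiles in any order. At $L_i \times R_j$, use the instance to compute $N(B \cap R_j) \cap L_i$. If this set meets $A$, read the whole tile, greedily find a maximal matching of $G[A \cap L_i, B \cap R_j]$, add it to the answer, and remove its endpoints from $A$ and $B$. After its visit a tile never again contains an edge between $A$ and $B$, so the answer is maximal.

Every tile that we read adds an edge to the matching, so reading costs $O(nb^2) = O(n^{3/2})$ per query. Handling the vectors costs $O(b)$ per tile, or $O(n^2/b)$ per query. An instance costs $\tO(b^3/f)$ over its lifetime, which we charge to the update, or the $b$ products, that caused it to start. This is $\tO(n^{3/4})$ per update and $\tO(b^2/f)$ per product, hence $\tO(n^2/f)$ per query.

For adaptivity, fix the adversary's coins and consider the ideal execution in which all products are correct. It does not depend on the coins of the instances. By the Chernoff bound and a union bound, with high probability every instance is correct on the inputs it receives in the ideal execution. The real execution then coincides with the ideal one.
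\end{proof}

Lemmas \ref{lem:framework} and \ref{lem:exact} together maintain a $(1-\eps)$-approximate matching and a $(1+\eps)$-approximate vertex cover in amortized time
\begin{equation}
\label{eq:time}
\tO\big(n^{3/4} + \eps^{-4}n/\sqrt{f}\big) = \tO\big(\eps^{-4}n/\sqrt{f}\big).
\end{equation}

\begin{proof}[Proof of the only if direction of Theorem \ref{thm:cover}]
If $\OMv$ can be solved in time $O(n^{3-\delta})$, where we may assume $\delta \le 1$, take $f = b^\delta$. Then \eqref{eq:time} is $\tO(\eps^{-4}n^{1-\delta/8})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:online}]
Larsen and Williams \cite[Theorem 1.1]{LW17} give a randomized algorithm that solves $\OMv$ with high probability in total time $n^3/2^{\Omega(\sqrt{\log n})}$. So we may take $f = 2^{\Omega(\sqrt{\log b})} = 2^{\Omega(\sqrt{\log n})}$ in \eqref{eq:time}, and this saving absorbs the logarithmic factors.
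\end{proof}

\subsection{\texorpdfstring{$\OMv$}{OMv} from vertex cover}

It remains to compute exact products from approximate vertex covers.

\begin{proof}[Proof of the if direction of Theorem \ref{thm:cover}]
Insert the graph $G$ of the $\OMv$ matrix into the vertex cover data structure of Lemma \ref{lem:pendant}, in time $O(n^3/k^3)$. Split $L$ into parts $L_1, \dots, L_k$ and $R$ into parts $R_1, \dots, R_k$, all of size $O(n/k)$.

To compute $N(B)$, start with $A = L$ and visit the $k^2$ pairs $(i,j)$ in a fixed order. At $(i,j)$, request a vertex cover $S_{ij}$ of $G_{ij} = G[A \cap L_i, B \cap R_j]$. List all edges of $G_{ij}$ by reading, within $L_i \times R_j$, the rows and columns indexed by $S_{ij}$. Remove the left endpoints of these edges from $A$. At the end, $L \setminus A = N(B)$.

The visit to $(i,j)$ removes at least $\mu(G_{ij})$ vertices from $A$. Therefore
\[ \sum_{i,j} |S_{ij}| \le \sum_{i,j} \left( \mu(G_{ij}) + \frac{2n}{k^2} \right) \le 3n. \]
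Each vertex of each cover costs $O(n/k)$ reading time, for a total of $O(n^2/k)$. The $k^2$ calls also cost $O(n^2/k)$. So preprocessing and $n$ products take time $O(n^{3-\alpha})$, which refutes Conjecture \ref{conj:omv}.

The graphs $G_{ij}$ do not depend on which vertex covers are returned. Hence the update sequence is determined by the $\OMv$ input, and an algorithm for oblivious adversaries suffices.
\end{proof}

\end{document}
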